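\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\pr}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Uniqueness of blowups along the singular set]{Uniqueness of blowups along the singular set for cylinders over closed or conical self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
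We study singularities of mean curvature flow modelled on $\Sigma\times\R^k$, where $\Sigma$ is an arbitrary closed or asymptotically conical self-shrinker of any dimension and codimension. We prove that the blowup is unique whenever, along one sequence of scales that produces it, points of at least the same density accumulate in $k$ independent directions. No rigidity, integrability or spectral hypothesis is placed on $\Sigma$. Among the points all of whose blowups are such cylinders, uniqueness can therefore fail only on a set of dimension at most $k-1$, which is countable if $k=1$. For Lagrangian flows we obtain uniqueness at every singularity modelled on a Clifford torus of any dimension times $\R^k$.
\end{abstract}

\maketitle

\section{Introduction}

Singularities of mean curvature flow in $\R^N$ are modelled on self-shrinkers, the solutions of
\begin{equation}
\phi:=\frac{p^\perp}{2}-\bH=0,
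\end{equation}
where $p$ denotes position and $\bH$ is minus the trace of the second fundamental form. If $\Sigma$ is a shrinker then so is $\Sigma\times\R^k$. For $k\ge1$, a \emph{generalised $k$-cylinder} will mean a rotation of $\Sigma\times\R^k$ with multiplicity one, where $\Sigma^n\subset\R^{N-k}$ is a connected, properly embedded, non-planar shrinker that is closed or asymptotically conical.

Our aim is to prove uniqueness of such blowups with no further assumption on $\Sigma$. Let $(\mu_t)$ be an integral Brakke flow in $\R^N$ of bounded entropy, with Gaussian density $\Theta$. The tangent flows at $X=(p_0,t_0)$ correspond to the subsequential limits of the rescaled flow
\[
M_\tau=e^{\tau/2}(\mu_{t_0-e^{-\tau}}-p_0),\qquad \tau\to\infty .
\]
Given $\tau_i\to\infty$, we say that $(p,t)$ is \emph{marked} if there are points $Y_i=(p_i,t_i)$ with
\[
\liminf\Theta(Y_i)\ge\Theta(X),\qquad \big(e^{\tau_i/2}(p_i-p_0),\,e^{\tau_i}(t_i-t_0)\big)\to(p,t).
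\]

\begin{theorem}\label{thm:unique}
Suppose that $M_{\tau_i}$ converges to a generalised $k$-cylinder $\Gamma$, and that there are $k$ marked points with linearly independent spatial parts. Then $M_\tau\to\Gamma$ locally smoothly as $\tau\to\infty$. In particular $\Gamma$ is the only tangent flow at $X$.
\end{theorem}

Both hypotheses involve only one sequence of scales. The cross-section may have non-integrable Jacobi fields, or lie in a continuous family of shrinkers. For instance, it may be a product of any number of round spheres, or any closed connected embedded minimal submanifold of $\mathbb S^{N-k-1}_{\sqrt{2n}}$.

The points not covered by Theorem \ref{thm:unique} form a small set. Below, densities and dimensions refer to the parabolic metric on spacetime.

\begin{theorem}\label{thm:size}
Let $(\mu_t)$ be as above and $k\ge1$.
\begin{enumerate}
\item[(a)] Let $\alpha>k-1$, and let $\nu$ be a Radon measure whose lower and upper $\alpha$-densities are positive and finite $\nu$-almost everywhere. At $\nu$-almost every point, if one tangent flow is a generalised $k$-cylinder, then it is the only tangent flow.
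\item[(b)] Let $E$ be the set of points where the tangent flow is not unique, and where each tangent flow is either a generalised $k$-cylinder, or a shrinker that is not a cone and splits off fewer than $k$ lines. Then $E$ has Hausdorff dimension at most $k-1$. If $k=1$, then $E$ is countable.
\end{enumerate}
\end{theorem}

In (a) one may take $\nu$ to be $\mathcal H^k$ on a $k$-rectifiable subset of finite measure in a time slice. For Lagrangian flows, a simple condition on $\Sigma$ removes the exceptional points altogether. Write $\cL=\Delta-\frac12\nabla_{p^T}$.

\begin{theorem}\label{thm:lag}
Suppose that a Lagrangian mean curvature flow of bounded entropy in $\mathbb C^{n+k}$ has a generalised cylinder $\Sigma\times\R^k$ as a tangent flow at $X$. Suppose also that every Gaussian $L^2$ solution of $\cL f+\frac12f=0$ on $\Sigma$ is the restriction of a linear function. Then the tangent flow at $X$ is unique. This applies to $(\mathbb S^1_{\sqrt2})^n\times\R^k$ for all $n,k\ge1$.
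\end{theorem}

All three theorems follow from a quantitative dichotomy. For a Jacobi field $J$ on $\Sigma\times\R^k$, set
\[
V_J=\{v\in\R^k:\ \pr_vJ=\xi^\perp\text{ for some constant }\xi\in\R^{N-k}\}.
\]

\begin{theorem}\label{thm:dichotomy}
Suppose that $M_{\tau_i}$ converges to the generalised cylinder $\Gamma=\Sigma\times\R^k$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $M_\tau\to\Gamma$ locally smoothly. Moreover there are $C,\gamma>0$ such that, for each large $\tau$, some rotation $Z_\tau$ of the product of $\R^k$ with a small graph over $\Sigma$ satisfies
\[
\int\min\{\dist(p,Z_\tau),1\}^2e^{-|p|^2/4}\,dM_\tau\le Ce^{-\gamma\tau}.
\]
\item[(ii)] Along a subsequence, the normalised deviation of $M_{\tau_i+s}$ from a product flow converges to a Jacobi field $J$ with $V_J\ne\R^k$. Every marked point of this or any further subsequence has the form $(v,0)$ with $v\in V_J$.
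\end{enumerate}
\end{theorem}

We do not prove uniqueness in case (ii), so uniqueness at \emph{every} generalised cylindrical singularity is not settled here. Case (ii) does occur. At a nondegenerate neckpinch the flow differs from the round cylinder by a multiple of $(y^2-2)/\tau$ to leading order \cite{AV}, and multiplying by $\R^{k-1}$ gives a $(k-1)$-dimensional set on which (i) fails.

\subsection{Background}
Building on Simon \cite{S83}, Schulze \cite{Sch} proved uniqueness of closed tangent flows. Chodosh-Schulze \cite{CS} and Lee-Zhao \cite{LZ} treated asymptotically conical ones. These are the case $k=0$, and their \L ojasiewicz inequalities are our only deep input about $\Sigma$. Sun-Zhu \cite{SZ} proved rigidity and explicit inequalities for products of two spheres, extending the work of Evans-Lotay-Schulze \cite{ELS} on the Clifford torus.

For $k\ge1$, Colding-Minicozzi \cite{CM15,CM19} settled round cylinders. Zhu \cite{Zhu} settled a class of closed cross-sections with the smallest possible spaces of resonant eigenfields and a nonzero second order obstruction. Recent preprints prove uniqueness at the first singular time for embedded surfaces in $\R^3$ \cite{OAI}, and for cylinders over certain strictly stable minimal cones \cite{FH}. For Ricci flow, Li \cite{Li} treats cylinders over all closed positive Einstein manifolds, again by a second order obstruction.

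No comparable obstruction is known for a general shrinker $\Sigma$. To our knowledge there was no uniqueness theorem for cylinders over general closed shrinkers, and none for cylinders over asymptotically conical ones. In codimension one all of these occur as tangent flows of closed flows \cite{CLSZ}.

Using nearby high density points in place of an obstruction is an idea of Simon, from the study of minimal varieties and harmonic maps \cite{S93,S95}. His `no gaps' condition is imposed at all small scales, and his conclusion in the non-integrable case holds almost everywhere. For round cylinders, the singular set was analysed by Colding-Minicozzi \cite{CM16} and by Sun-Wang-Xue \cite{SWX}, who relate its geometry to the dominant Jacobi field.

\subsection{Comparison strategy}
We measure the Gaussian distance $D(\tau)$ from $M_\tau$ to the set of \emph{all} products near $\Gamma$, whether or not they are shrinkers. To first order, $D$ is the norm of a solution of the linearised flow in a quotient space, so it obeys a three annulus inequality. Exponential growth of $D$ then propagates forwards in time, and exponential decay propagates backwards, as long as the flow stays near $\Gamma$.

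The main point is that the flow cannot leave $\Gamma$ during such a phase. Since the Gaussian area is almost constant, $D$ can change by a definite factor only when it is very small. The flow then follows a sequence of product flows with summable jumps, and the \L ojasiewicz inequality for $\Sigma$ confines this sequence. Hence growth is impossible, and decay at one late time forces decay all the way back to a fixed time. This gives (i), unless $D$ is asymptotically constant along the given sequence, in which case a Jacobi field $J$ appears.

We then run the same argument on a \emph{pair} of rescaled flows, centred at $X$ and at a nearby point of high density, and compare both with a single product. Moving the centre in the direction $v$ turns $J$ into $J+e^{s/2}\pr_vJ+\cdots$. As growth is impossible, $\pr_vJ$ must be cancelled by a translation.

\subsection{Technical considerations}
We never estimate the radius on which $M_\tau$ is a graph. Instead we use that the distance to an exact product flow gives a global subsolution on any Brakke flow. Non-concentration estimates of this kind appear in \cite{LSS}, and Ghosh \cite{Gh} used comparison flows for round cylinders.

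When $\Sigma$ is noncompact, the class of comparison products must also be preserved by the flow. We arrange this by allowing a tolerance that increases slightly with the radius, so that the outward drift of the rescaled flow restores it.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:jacobi} treats the linearised equation. We introduce the comparison products in Section \ref{sec:comparison} and expand the distance to them in Section \ref{sec:expansion}. Section \ref{sec:trapping} contains the trapping argument, and the theorems are proved in Section \ref{sec:unique}. A maximum principle computation is deferred to Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Write $p=(x,y)\in\R^{N-k}\times\R^k$ and $m=n+k$. Fix $\Gamma=\Sigma\times\R^k$, and set
\[
\rho=(4\pi)^{-m/2}e^{-|p|^2/4},\qquad F(M)=\int\rho\,dM,\qquad F_0=F(\Gamma).
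\]
The norm $\|\cdot\|$ is the Gaussian $L^2$ norm. We normalise $F$ in the same way in dimension $n$, so that $F(\Sigma'\times\R^k)=F(\Sigma')$.

\subsection{Brakke flows}
A \emph{flow} will mean the rescaling about some point of an $m$-dimensional integral Brakke flow with entropy at most $\Lambda$, possibly with $\tau$ shifted. Brakke flows are extended by zero after their final time. Constants may depend on $\Sigma,k,N,\Lambda$. We use the following standard facts \cite{Ilm,Eck,KT}, \cite[Lemma 2.1]{Sch}.

\begin{itemize}
\item Let $\Phi_Y$ be the backward heat kernel centred at $Y$. Let $f\ge0$ be smooth, with $f,\pr_tf,\nabla f,\nabla^2f$ bounded. If $\pr_tf-\tr_S\nabla^2f\le c(t)f$ for all $m$-planes $S$, then $e^{-\int c}\int f\Phi_Y\,d\mu_t$ is nonincreasing.
\item $\Theta$ is upper semicontinuous, and $\Theta\ge1$ on the support.
\item Sequences of flows have convergent subsequences. Convergence to a smooth multiplicity one flow on an open time interval is locally smooth.
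\end{itemize}

On measures of bounded entropy, weak convergence is metrised by
\[
\bd(M,M')=\sup\Big\{\Big|\int\varphi\rho\,dM-\int\varphi\rho\,dM'\Big|:\ |\varphi|\le1,\ \mathrm{Lip}\,\varphi\le1\Big\}.
\]
Along a flow $F$ is nonincreasing, and its drop bounds $\iint|\phi|^2\rho$. Testing Brakke's inequality with $(1\pm\varphi)\rho$ gives
\begin{equation}\label{eq:slow}
\bd(M_\tau,M_{\tau+s})\le\mathcal D+\sqrt{\Lambda s\mathcal D},\qquad \mathcal D=F(M_\tau)-F(M_{\tau+s}).
\end{equation}

We call a flow \emph{$\eta$-pinched} on an interval if $|F(M_\tau)-F_0|\le\eta$ there. By \eqref{eq:slow}, flows that are $\eta_i$-pinched with $\eta_i\to0$ subconverge to a constant flow. This limit is an $F$-stationary integral varifold with $F=F_0$. If it is $\Gamma$, the convergence is locally smooth in the interior of the interval.

\begin{lemma}\label{lem:spine}
Suppose that $M_{\tau_i}\to\Gamma'$, where $\Gamma'$ is not a cone. Then every marked point has the form $(\xi,0)$ with $\xi^\perp=0$ almost everywhere on $\Gamma'$.
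\end{lemma}

\begin{proof}
Let $Y=(\xi,t')$ be marked. For $t<\min\{0,t'\}$ let $g(t)$ be the integral of $\Phi_Y$ over $\sqrt{-t}\,\Gamma'$. Monotonicity at the points $Y_i$ gives $g\ge\Theta(X)$. But $g$ is nonincreasing and tends to $F(\Gamma')=\Theta(X)$ as $t\to-\infty$. So $g$ is constant, and $\bH=(p-\xi)^\perp/(2(t'-t))$ on $\sqrt{-t}\,\Gamma'$ for almost every such $t$. Comparing with $\bH=p^\perp/(-2t)$ gives $t'p^\perp+\sqrt{-t}\,\xi^\perp=0$ on $\Gamma'$. Two values of $t$ yield $\xi^\perp=0$ and $t'p^\perp=0$, so $t'=0$.
\end{proof}

\subsection{The cross-section}
Asymptotically conical means that the blowdowns of $\Sigma$ converge smoothly away from the origin, with multiplicity one, to a cone with smooth embedded link. Put $\varrho=(1+|x|^2)^{1/2}$. In both the closed and the conical case, $|\nabla^jA|\le C_j\varrho^{-1-j}$ and $\Sigma$ has a tubular neighbourhood of radius $c\varrho$. For a normal field $u$ on $\Sigma$, with graph $\Sigma_u$, let
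\[
W(u)=\sum_{j=0}^{\ell}\varrho^{2j-2}|\nabla^ju|^2 .
\]

\begin{theorem}[\cite{Sch,CS,LZ}]\label{thm:loj}
There are $\ell\ge4$, $b_0>0$, $\theta\in(0,\frac12)$ and $C$ such that $W(u)\le b_0^2$ on $\Sigma$ implies
\[
|F(\Sigma_u)-F_0|^{1-\theta}\le C\|\phi_{\Sigma_u}\|.
\]
\end{theorem}

For closed $\Sigma$ this is Schulze's inequality. For conical $\Sigma$ it is a special case of the localised inequality of \cite{CS,LZ}. That inequality applies to submanifolds of bounded entropy which are small graphs over a large compact part of $\Sigma$, and which satisfy conical curvature bounds out to a radius determined by $\|\phi\|$. Our graphs satisfy these bounds everywhere.

We decrease $b_0$ so that the graphs with $W(u)\le b_0^2$ have $F\ge\frac23F_0$, uniformly bounded curvature and entropy, and tubular neighbourhoods of a uniform radius.

\section{Jacobi fields}\label{sec:jacobi}

In this section we describe the linearised flow $\pr_sw=Lw$ on normal fields of $\Gamma$, where
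\[
L=\cL+\tfrac12+\sum_{i,j}\langle A_{ij},\cdot\rangle A_{ij}=L_\Sigma+\Delta_y-\tfrac12y\cdot\nabla_y .
\]
Since $A$ is bounded and $\||p|w\|\le C\|w\|_{W^{1,2}}$, the operator $L$ is self-adjoint and bounded above, with discrete spectrum. Its eigenspaces are spanned by eigenfields of $L_\Sigma$ multiplied by Hermite polynomials in $y$. In particular, each Jacobi field $J\in\ker L$ is a polynomial in $y$, and $L\pr_vJ=\frac12\pr_vJ$ for $v\in\R^k$.

We note two consequences of $\Sigma$ being non-planar. First, $p^\perp\not\equiv0$, because a smooth cone is a plane. Second,
\begin{equation}\label{eq:nosplit}
\xi\in\R^{N-k}\text{ and }\xi^\perp\equiv0\quad\Longrightarrow\quad\xi=0 .
\end{equation}
Otherwise $\Sigma$ would be translation invariant, hence noncompact, and the decay of $A$ would force $A\equiv0$.

The infinitesimal deformations of $\Gamma$ through products form the space
\[
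\cP=\{\zeta_0(x)+(By)^\perp:\ \zeta_0\in L^2(N\Sigma),\ B\in\mathrm{Hom}(\R^k,\R^{N-k})\}.
\]
It is closed. Since $L(By)^\perp=0$, it is invariant under $e^{sL}$, and so is $\cP^\perp$. If $V_J=\R^k$ then integration in $y$ shows that $J\in\cP$.

We will treat single fields and pairs together. For $\bw=(w^0)$ or $\bw=(w^0,w^1)$, and $\zeta\in\cP$, set
\[
\|\bw-\zeta\|^2=\sum_a\|w^a-\zeta\|^2,\qquad\|\bw\|_*=\inf_{\zeta\in\cP}\|\bw-\zeta\|.
\]
For a pair we have $\|w^1-w^0\|\le\sqrt2\|\bw\|_*$.

\begin{lemma}\label{lem:convex}
Let $\bw$ be a smooth solution of $\pr_s\bw=L\bw$ for $s\in(0,h]$, with $\|\bw(s)\|$ bounded. Then $\bw(s)=e^{(s-s')L}\bw(s')$ for $s>s'>0$, and
\[
\|\bw(s)\|_*^2=\sum_\mu c_\mu e^{2\mu s},\qquad c_\mu\ge0,
\]
where $\mu$ runs over the eigenvalues of $L$. Hence $e^{-2\gamma s}\|\bw(s)\|_*^2$ is convex, and is strictly convex unless $c_\mu=0$ for all $\mu\ne\gamma$.
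\end{lemma}

\begin{proof}
Let $L\varphi=\mu\varphi$, and let $\chi_R$ be a cutoff function of $|p|^2/R^2$. Then $\nabla\chi_R$ and $\cL\chi_R$ are bounded uniformly and supported in $\{|p|\ge R\}$. Pair the equation with $\chi_R\varphi$ and let $R\to\infty$. Since $\varphi\in W^{1,2}$, we get $\frac{d}{ds}\langle w^a,\varphi\rangle=\mu\langle w^a,\varphi\rangle$. This proves the first claim. The rest follows by projecting to the orthogonal complement of the diagonal copy of $\cP$, which is an invariant subspace.
\end{proof}

\section{Comparison products}\label{sec:comparison}

In this section we define the products with which the flow will be compared, and prove a non-concentration estimate. For $b>0$, let $\cN$ be the set of smooth normal fields $u$ on $\Sigma$ such that every $\varrho^{j-1}|\nabla^ju|$ is bounded and
\[
W(u)\le b^2(2-\varrho^{-1}).
\]
The next lemma is proved in Appendix \ref{sec:app}.

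\begin{lemma}\label{lem:flows}
If $b$ is small, then for each $u\in\cN$ the rescaled mean curvature flow starting at $\Sigma_u$ exists for $s\in[0,1]$ as a graph $\Sigma_{u(s)}$ with $W(u(s))\le b_0^2$. If $u_i\in\cN$ and $u_i\to0$ locally uniformly, then $u_i(s)\to0$ smoothly on compact subsets of $\Sigma\times(0,1]$, and $u_i(1)\in\cN$ for large $i$.
\end{lemma}

Fix such a $b$. For small $B\in\mathrm{Hom}(\R^k,\R^{N-k})$, let $Q_B$ be a rotation taking $\{0\}\times\R^k$ to the graph of $B$. We choose it to depend smoothly on $B$, with $Q_B(x,y)=(x+By,y-B^Tx)+O(|B|^2|p|)$. Set
\[
Z(u,B)=Q_B(\Sigma_u\times\R^k),\qquad\cU=\{Z(u,B):u\in\cN,\ |B|\le b\}.
\]
The rescaled flow starting at $Z=Z(u,B)$ is $Z(s)=Z(u(s),B)$.

Fix a small $r_0>0$, and a smooth function $\chi$ with $0\le\chi'\le1$ that is the identity on $[0,r_0^2]$ and constant on $[4r_0^2,\infty)$. Put $\psi_Z=\chi(\dist(\cdot,Z)^2)$. This function is smooth, $1$-Lipschitz, at most $1$, and comparable to $\min\{\dist(\cdot,Z),1\}^2$. For one measure or a pair $\bM=(M^a)$, define the \emph{excess}
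\[
D_Z(\bM)^2=\sum_a\int\psi_Z\,\rho\,dM^a,\qquad D(\bM)=\inf_{Z\in\cU}D_Z(\bM).
\]
Both members of a pair are compared with the same $Z$. Directly from the definitions,
\begin{equation}\label{eq:Dlip}
|D(\bM)^2-D(\bM')^2|\le\sum_a\bd(M^a,M'^a).
\end{equation}

\begin{lemma}[Non-concentration]\label{lem:nonconc}
Let $Z\in\cU$, and suppose that $Z(s)$ exists with $W(u(s))\le b_0^2$ for $s\in[0,h]$. For any flow $M$ and $s\in(0,h]$,
\begin{align}
D_{Z(s)}(M_s)&\le e^{Cs}D_Z(M_0),\label{eq:L2}\\
\psi_{Z(s)}(p)&\le C_s\,D_Z(M_0)^2\exp\Big(\frac{|p|^2}{3+e^s}\Big)\quad\text{on the support of }M_s.\label{eq:ptw}
\end{align}
The constant $C_s$ is locally bounded for $s>0$.
\end{lemma}

\begin{proof}
For an $m$-plane $S$ let $\Box=\pr_s+\frac12p\cdot\nabla-\tr_S\nabla^2$. This is the heat operator of Section \ref{sec:prelim} in rescaled variables. Write $\psi=\psi_{Z(s)}$. We claim that, where $\psi>0$,
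\begin{equation}\label{eq:sub}
\Box\psi+\frac{|\nabla^S\psi|^2}{4\psi}\le C\psi .
\end{equation}

Let $d=\dist(\cdot,Z(s))$ and consider a point with $0<d\le2r_0$. Put $\bn=\nabla d$. At the nearest point of $Z(s)$, let $\Pi$ be the normal projection and $A^\bn=\langle A,\bn\rangle$. Since $Z(s)$ moves with velocity $\phi$,
\[
(\pr_s+\tfrac12p\cdot\nabla)d^2=2d\langle\bH,\bn\rangle+d^2 .
\]
Also $\frac12\nabla^2d^2=\Pi+d\,T$, where $T=-A^\bn(1-dA^\bn)^{-1}$ acts on the tangent space and has trace $\langle\bH,\bn\rangle+O(d)$.

Let $\omega=\tr_S\Pi$. The projection to $S^\perp$, restricted as a quadratic form to the tangent space, is nonnegative with trace $\omega$. Hence $|\tr_ST-\tr T|\le C\omega$, and so
\[
\Box d^2\le Cd^2+Cd\,\omega-2\omega .
\]
Moreover $|\nabla^Sd^2|^2/(4d^2)=|\nabla^Sd|^2\le\omega$. This proves \eqref{eq:sub} where $d\le r_0$, if $r_0$ is small. Where $d\ge r_0$, the left side of \eqref{eq:sub} is bounded and $\psi\ge r_0^2$, so the claim holds there too.

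Where $\psi=0$ we have $\Box\psi=-2\omega\le0$. Thus $\Box\psi\le C\psi$ everywhere, and weighted monotonicity gives \eqref{eq:L2}.

By \eqref{eq:sub}, the function $f=(\psi+\epsilon)^{3/4}$ also satisfies $\Box f\le Cf$. Apply weighted monotonicity centred at a point $p$ in the support of $M_s$, and let $\epsilon\to0$. With $\beta=e^{-s/2}$ we obtain
\[
\psi(p,s)^{3/4}\le C_s\int\psi_Z(q)^{3/4}\exp\Big(-\frac{|q-\beta p|^2}{4(1-\beta^2)}\Big)dM_0(q).
\]
By H\"older's inequality,
\[
\psi(p,s)\le C_sD_Z(M_0)^2\Big(\int\exp\Big(\frac34|q|^2-\frac{|q-\beta p|^2}{1-\beta^2}\Big)dM_0(q)\Big)^{1/3}.
\]
The exponent equals $\frac{3\beta^2}{1+3\beta^2}|p|^2-c|q-q_0|^2$ for some $q_0$ and some $c\ge\frac14$. The entropy bound now gives \eqref{eq:ptw}.
\end{proof}

Since $3+e^s>4$, estimate \eqref{eq:ptw} shows that the contribution of $\{|p|>R\}$ to $D_{Z(s)}(M_s)^2$ is at most $o(1)D_Z(M_0)^2$ as $R\to\infty$.

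\section{First order expansion of the excess}\label{sec:expansion}

In this section we show that the excess linearises to $\|\cdot\|_*$. If a submanifold $M$ is a normal graph over a compact part of $\Gamma$, we write $U[M]$ for its graph function.

We will use the following elementary fact. Suppose that two sequences $M_i,Z_i$ converge to $\Gamma$ in $C^1_{\mathrm{loc}}$. Then, uniformly on compact sets, $U[M_i]-U[Z_i]$ agrees with the vector from the nearest point of $Z_i$ to the corresponding point of $M_i$, up to a relative error $o(1)$.

\begin{proposition}\label{prop:blowup}
Let $h\ge1$ be an integer, and let $\bM^i=(M^{i,a})$ be a sequence of flows or of pairs of flows. Assume that each member is $\eta_i$-pinched on $[-1,h+1]$, with $\eta_i\to0$, and converges to $\Gamma$. Let $Z_i=Z(u_i,B_i)\in\cU$ and $0<\lambda_i\to0$ satisfy
\[
K:=\limsup D_{Z_i}(\bM^i_0)/\lambda_i<\infty .
\]
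Then $Z_i(s)$ is defined on $[0,h]$ for large $i$, and along a subsequence the following hold.
\begin{enumerate}
\item[(a)] $\lambda_i^{-1}\big(U[M^{i,a}_s]-U[Z_i(s)]\big)\to w^a(s)$ smoothly on compact subsets of $\Gamma\times(0,h]$. The limit solves $\pr_s\bw=L\bw$, and $\|\bw(s)\|\le Ke^{Cs}$.
\item[(b)] Let $j\in\{1,\dots,h\}$ and $\zeta=\zeta_0+(\dot By)^\perp\in\cP$, with $\zeta_0\in C_c^\infty$. Then $Z_i'=Z(u_i(j)+\lambda_i\zeta_0,\,B_i+\lambda_i\dot B)$ lies in $\cU$ for large $i$, and
\[
\bd(Z_i',Z_i(j))=O(\lambda_i),\qquad D_{Z_i'}(\bM^i_j)/\lambda_i\to\|\bw(j)-\zeta\| .
\]
\item[(c)] $D(\bM^i_j)/\lambda_i\to\|\bw(j)\|_*$ for $j\in\{1,\dots,h\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Any $C^2_{\mathrm{loc}}$ limit of the $Z_i$ is connected and contains $\Gamma$, so it equals $\Gamma$. By \eqref{eq:nosplit}, it follows that $B_i\to0$ and $u_i\to0$ locally. Applying Lemma \ref{lem:flows} repeatedly, $Z_i(s)$ exists on $[0,h]$, converges to $\Gamma$, and lies in $\cU$ at integer times.

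(a) Both graph functions solve the same quasilinear parabolic system, and both tend to $0$ smoothly on compact sets for $s>0$. Their difference therefore solves a linear system whose coefficients converge to those of $\pr_s-L$. By \eqref{eq:ptw} the difference is $O(\lambda_i)$ on compact sets. Interior estimates give the convergence, and \eqref{eq:L2} with Fatou's lemma gives the bound.

(b) On the support of $\zeta_0$ we have $W(u_i(j)+\lambda_i\zeta_0)\to0$, and elsewhere $u_i(j)$ is unchanged. So $Z_i'\in\cU$. The natural parametrisations of $Z_i'$ and $Z_i(j)$ differ by $O(\lambda_i(1+|p|))$, and their derivatives differ by $O(\lambda_i)$. This gives the estimate for $\bd$, and also
\[
\psi_{Z_i'}\le C\psi_{Z_i(j)}+C\lambda_i^2(1+|p|^2).
\]
Together with \eqref{eq:ptw}, this makes the tails of $\lambda_i^{-2}\int\psi_{Z_i'}\rho\,dM^{i,a}_j$ uniformly small. On compact sets $\lambda_i^{-1}(U[Z_i']-U[Z_i(j)])\to\zeta$ uniformly. The stated limit follows.

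(c) The fields $\zeta$ in (b) are dense in $\cP$, which gives the upper bound. For the lower bound, let $Z_i'\in\cU$ be any sequence with $D_{Z_i'}(\bM^i_j)=O(\lambda_i)$. As above $Z_i'\to\Gamma$, with axis parameters $B_i'\to0$. Write $U_i=U[Z_i(j)]$ and $U_i'=U[Z_i']$. Then $(U_i'-U_i)/\lambda_i$ is bounded in $L^2_{\mathrm{loc}}$. Let $\zeta$ be a weak limit. By lower semicontinuity,
\[
\liminf D_{Z_i'}(\bM^i_j)/\lambda_i\ge\|\bw(j)-\zeta\|
\]
along the corresponding subsequence. In particular $\zeta\in L^2$, and it remains to show that $\zeta\in\cP$.

A product whose axis is the graph of $B$ is tangent to $(Bv,v)$ for every $v\in\R^k$. For its graph function $U$ this says that
\[
\pr_vU=P[U]\,Bv ,
\]
where $P[U]$ is the projection to $N_x\Sigma$ along the tangent space of the slice $\{y=\mathrm{const}\}$. It depends smoothly on $(x,U,\nabla^\Sigma U)$, and $P[0]\xi=\xi^\perp$. Subtracting,
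\[
\pr_v(U_i'-U_i)=P[U_i'](B_i'-B_i)v+(P[U_i']-P[U_i])B_iv .
\]
The last term is a first order linear operator applied to $U_i'-U_i$, and its coefficients are $O(|B_i|)$ in $C^1_{\mathrm{loc}}$. Divide by $\lambda_i'=\lambda_i+|B_i'-B_i|$ and pass to weak limits $\zeta'$ and $\dot B$ of $(U_i'-U_i)/\lambda_i'$ and $(B_i'-B_i)/\lambda_i'$. We find $\pr_v\zeta'=(\dot Bv)^\perp$.

If $\lambda_i/\lambda_i'\to0$ along a subsequence, then $\zeta'=0$ and $|\dot B|=1$, contradicting \eqref{eq:nosplit}. So $\lambda_i'=O(\lambda_i)$. Then $\zeta$ is a multiple of $\zeta'$, and hence lies in $\cP$.
\end{proof}

We record two consequences. When the flows are understood, we write $D(\tau)=D(\bM_\tau)$.

\begin{corollary}[Three annulus inequality]\label{cor:three}
Suppose that $\gamma\in\R$ is not an eigenvalue of $L$. There is $\epsilon>0$ such that, if each member of $\bM$ is $\epsilon$-pinched on $[-1,3]$ and satisfies $\bd(M^a_1,\Gamma)\le\epsilon$, then either $D(1)=0$ or
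\[
D(1)<\max\{e^\gamma D(0),\,e^{-\gamma}D(2)\}.
\]
\end{corollary}

\begin{proof}
Take counterexamples with $\epsilon_i\to0$, and let $\lambda_i=D(\bM^i_1)$. Then $\lambda_i>0$, and $\lambda_i\to0$ by \eqref{eq:Dlip}. Choose $Z_i$ with $D_{Z_i}(\bM^i_0)\le(e^{-\gamma}+o(1))\lambda_i$ and apply Proposition \ref{prop:blowup}. The function $g(s)=e^{-2\gamma s}\|\bw(s)\|_*^2$ satisfies $g(1)=e^{-2\gamma}$, $g(2)\le g(1)$ and $\limsup_{s\to0}g(s)\le g(1)$. But $g$ is strictly convex by Lemma \ref{lem:convex}.
\end{proof}

\begin{corollary}\label{cor:step}
There are $\epsilon_0>0$ and $C$ with the following property. Let $M$ be $\epsilon_0$-pinched on $[-1,2]$ with $\bd(M_0,\Gamma)\le\epsilon_0$. Suppose that $Z\in\cU$ and $D_Z(M_0)\le\lambda$, where $0<\lambda\le\epsilon_0$. Then some $Z'\in\cU$ satisfies
\[
\bd(Z(1),Z')\le C\lambda,\qquad D_{Z'}(M_1)\le D(M_1)+\lambda/2 .
\]
\end{corollary}

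\begin{proof}
Take counterexamples with $\epsilon_0=1/i$ and $C=i$, and apply Proposition \ref{prop:blowup}. Choose $\zeta$ as in (b) with $\|w(1)-\zeta\|<\|w(1)\|_*+\frac12$. By (b) and (c), the products $Z_i'$ have both properties for large $i$, which is a contradiction.
\end{proof}

\section{Trapping by the \L ojasiewicz inequality}\label{sec:trapping}

In this section we show that a pinched flow stays near $\Gamma$ while its excess changes exponentially. The first step is a bound on the displacement that is independent of the elapsed time.

\begin{lemma}\label{lem:drift}
For each $\delta>0$ there is $\eta_0>0$ such that the following holds for every integer $h\ge1$. If $M$ is $\eta_0$-pinched on $[-1,h+1]$, and
\[
\bd(M_j,\Gamma)\le\epsilon_0\quad(0\le j<h),\qquad\sum_{j=0}^hD(M_j)^\theta\le\eta_0,
\]
then $\bd(M_0,M_h)\le\delta$.
\end{lemma}

\begin{proof}
Set $\lambda_0=2\eta_0^{1/\theta}$ and $\lambda_{j+1}=D(M_{j+1})+\lambda_j/2$. Then $\sum_j\lambda_j^\theta\le C\eta_0$. Choose $Z_0\in\cU$ with $D_{Z_0}(M_0)\le\lambda_0$. For small $\eta_0$, Corollary \ref{cor:step} inductively gives $Z_j\in\cU$ with
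\[
D_{Z_j}(M_j)\le\lambda_j,\qquad\bd(Z_j(1),Z_{j+1})\le C\lambda_j .
\]

Define $G(Z)=\mathrm{sign}(F(Z)-F_0)\,|F(Z)-F_0|^\theta$. Along $Z_j(s)$ we have $\frac{d}{ds}F=-\|\phi\|^2$. By Theorem \ref{thm:loj}, $-\frac{d}{ds}G\ge c\|\phi\|$ wherever $F\ne F_0$. The set where $F=F_0$ is empty, a point, or an interval on which $\phi=0$. Since $\|\phi\|$ is bounded, the first variation formula gives
\[
\bd(Z_j,Z_j(1))\le C\int_0^1\|\phi\|\,ds\le C\big(G(Z_j)-G(Z_j(1))\big).
\]
At the jumps, $|G(Z_j(1))-G(Z_{j+1})|\le C\lambda_j^\theta$. Summing,
\begin{equation}\label{eq:sum}
\bd(Z_0,Z_h)\le C\big(|G(Z_0)|+|G(Z_h)|+\eta_0\big).
\end{equation}

We claim that $\bd(M_j,Z_j)\to0$ uniformly as $\eta_0\to0$. Along any sequence with $\eta_0\to0$, we may assume that $M_j$ converges to an $F$-stationary integral varifold $M_\infty$ with $F=F_0$. We may also assume that $Z_j$ converges in $C^2_{\mathrm{loc}}$, and hence in $\bd$, to a connected submanifold $Z_\infty$. As $\lambda_j\to0$, the support of $M_\infty$ lies in $Z_\infty$. By the constancy theorem \cite[\S41]{Sbook}, applied in the conformal Gaussian metric, $M_\infty$ is an integer multiple of $Z_\infty$. The multiple is one because $F(Z_\infty)\ge\frac23F_0$. This proves the claim.

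Consequently $G(Z_0)$ and $G(Z_h)$ tend to $0$ with $\eta_0$, and the lemma follows from \eqref{eq:sum}.
\end{proof}

\begin{proposition}\label{prop:trap}
Let $\delta,\gamma>0$, where $\pm\gamma$ are not eigenvalues of $L$. There is $\eta>0$ with the following property. Let $\bM$ be a flow or a pair of flows, each $\eta$-pinched on $[\tau_0-1,\infty)$. Suppose that $\bd(M^a_\tau,\Gamma)\le\eta$ for all $a$, at some time $\tau\ge\tau_0$. Then:
\begin{enumerate}
\item[(a)] $D(\tau+1)\le e^\gamma D(\tau)$.
\item[(b)] If $D(\tau+1)\le e^{-\gamma}D(\tau)$, then for each integer $j\ge0$ with $\tau-j\ge\tau_0$,
\[
D(\tau-j+1)\le e^{-\gamma}D(\tau-j),\qquad\bd(M^a_{\tau-j},\Gamma)\le\delta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $2\delta$ is less than $\epsilon_0$, and less than the constants of Corollary \ref{cor:three} for $\pm\gamma$. By \eqref{eq:slow} and \eqref{eq:Dlip}, for $\sigma\ge\tau_0$ we have
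\[
\bd(M^a_\sigma,M^a_{\sigma+1})\le C\sqrt\eta,\qquad|D(\sigma+1)^2-D(\sigma)^2|\le C\sqrt\eta .
\]
So if one of $D(\sigma),D(\sigma+1)$ is at least $e^\gamma$ times the other, both are at most $C\eta^{1/4}$. Over any run of consecutive steps of growth by $e^\gamma$, or of decay by $e^{-\gamma}$, a geometric series therefore gives
\begin{equation}\label{eq:run}
\sum D^\theta\le C\eta^{\theta/4}.
\end{equation}
The excess of each member is at most that of the pair. We choose $\eta\le\delta/2$ so small that $C\sqrt\eta\le\delta$, and so that the pinching and \eqref{eq:run} allow us to use Lemma \ref{lem:drift} with $\delta/2$.

(a) Suppose not. We show by induction on $j\ge0$ that $D(\tau+j+1)>e^\gamma D(\tau+j)$ and $\bd(M^a_{\tau+j},\Gamma)\le\delta$. Assume this up to $j$. Lemma \ref{lem:drift} on $[\tau,\tau+j+1]$ gives $\bd(M^a_{\tau+j+1},\Gamma)\le\eta+\delta/2\le\delta$. Corollary \ref{cor:three} centred at $\tau+j+1$ then gives $D(\tau+j+2)>e^\gamma D(\tau+j+1)$, which completes the induction. It follows that $D$ is unbounded, whereas $D^2\le2\Lambda$.

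(b) The case $j=0$ is the hypothesis. Assume the statement up to $j$, and let $\tau-j-1\ge\tau_0$. Corollary \ref{cor:three} for $-\gamma$, centred at $\tau-j$, gives $D(\tau-j)\le e^{-\gamma}D(\tau-j-1)$. Also $\bd(M^a_{\tau-j-1},\Gamma)\le2\delta\le\epsilon_0$. So Lemma \ref{lem:drift} applies on $[\tau-j-1,\tau]$, and improves this bound to $\eta+\delta/2\le\delta$.
\end{proof}

\section{Uniqueness of blowups}\label{sec:unique}

We now prove the dichotomy, and then deduce the other theorems from it.

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Here $F(M_\tau)$ decreases to $\Theta(X)=F_0$. Write $D(\tau)=D(M_\tau)$.

\emph{Step 1: decay implies (i).} Suppose that, for some $\gamma>0$ and some $j\in\{0,1\}$, the times $\tau_i'=\tau_i+j$ satisfy $D(\tau_i'+1)\le e^{-\gamma}D(\tau_i')$ for infinitely many $i$. Decrease $\gamma$ so that $\pm\gamma$ are not eigenvalues.

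Given $\delta>0$, take $\eta\le\delta^2$ as in Proposition \ref{prop:trap}, and choose $\tau_0$ so that $M$ is $\eta$-pinched on $[\tau_0-1,\infty)$. Part (b) applies at arbitrarily large $\tau_i'$. With \eqref{eq:slow}, it gives $\bd(M_\tau,\Gamma)\le C\delta$ for all $\tau\ge\tau_0+1$. Hence $M_\tau\to\Gamma$, and the convergence is locally smooth.

Now fix $\delta$. Part (b) also gives $D(\sigma)\le C'e^{-\gamma\sigma}$ for $\sigma\in(\tau_i'+\mathbb Z)\cap[\tau_0,\tau_i']$, with $C'$ independent of $i$. The estimate in (i) follows by applying \eqref{eq:L2} over a time interval of length at most one.

\emph{Step 2: the Jacobi field.} Suppose that the hypothesis of Step 1 fails. Proposition \ref{prop:trap}(a) holds at the times $\tau_i+j$ for arbitrarily small $\gamma$, once $i$ is large. So $\lambda_i:=D(\tau_i)$ is positive for large $i$, and $D(\tau_i+j)/\lambda_i\to1$ for $j=1,2$.

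Let $M^i_s=M_{\tau_i+s}$, and choose $Z_i=Z(u_i,B_i)$ with $D_{Z_i}(M^i_0)/\lambda_i\to1$. Proposition \ref{prop:blowup} and a diagonal argument give a solution $w$ on $(0,\infty)$ with
\[
\|w(s)\|\le e^{Cs},\qquad\|w(1)\|_*=\|w(2)\|_*=1 .
\]
A convex function with these properties is constant on $(0,2]$, so $\|w\|_*^2\equiv1$ there. By Lemma \ref{lem:convex}, $w(s)=J+\zeta(s)$ with $J\in\ker L\cap\cP^\perp$, $\|J\|=1$ and $\zeta(s)\in\cP$. Then $\|\zeta(s)\|^2\le e^{2Cs}-1$, which tends to $0$ as $s\to0$. As $L$ is bounded above, $\zeta\equiv0$. Thus
\begin{equation}\label{eq:J}
\lambda_i^{-1}\big(U[M^i_s]-U[Z_i(s)]\big)\to J
\end{equation}
smoothly on compact subsets of $\Gamma\times(0,\infty)$. Since $J\notin\cP$, we have $V_J\ne\R^k$.

\emph{Step 3: moving the centre.} Consider a marked point of a further subsequence. By Lemma \ref{lem:spine} and \eqref{eq:nosplit}, it is $(v,0)$ for some $v\in\{0\}\times\R^k$. We now write $(p_i,t_i)\to(v,0)$ for the rescaled points that define it. Decompose
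\[
p_i=(B_iy_i,y_i)+(\xi_i,0),
\]
so that $y_i\to v$ and $\xi_i\to0$. Let $\widetilde M^i$ be the rescaled flow centred at $(p_i,t_i)$. For bounded $s$ and large $i$,
\[
\widetilde M^i_s=c_iM^i_{s'}-e^{s/2}p_i,\qquad e^{-s'}=e^{-s}-t_i,\qquad c_i=(1-t_ie^s)^{1/2}.
\]
In particular $\widetilde M^i_s\to\Gamma$. For $s\ge-1$, monotonicity gives $\Theta(Y_i)\le F(\widetilde M^i_s)\le F(\widetilde M^i_{-1})$. So $\widetilde M^i$ is $\eta_i$-pinched on $[-1,\infty)$, with $\eta_i\to0$.

Apply the same change of centre to $Z_i$. Since $Z_i(s')$ is invariant along its axis, the result is
\[
\widetilde Z_i(s)=c_iZ_i(s')-e^{s/2}p_i=c_iZ_i(s')-e^{s/2}(\xi_i,0).
\]
Let $\hat\lambda_i=\lambda_i+|\xi_i|+|t_i|$, and pass to a subsequence along which
\[
(\lambda_i,\xi_i,t_i)/\hat\lambda_i\to(\kappa,\xi,t),\qquad\kappa+|\xi|+|t|=1 .
\]
The speed of $Z_i(s)$ is at most $C(1+|p|)$. So each $p\in\widetilde Z_i(s)$ lies within $C\hat\lambda_i(1+|p|)$ of $Z_i(s)$. We combine this with \eqref{eq:ptw} for $M^i_{s'}$, using $3+e>5$. On the support of $\widetilde M^i_1$ we get
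\[
\psi_{Z_i(1)}(p)\le C\hat\lambda_i^2e^{|p|^2/5}.
\]
The pair $\bM^i=(M^i,\widetilde M^i)$ therefore satisfies $D_{Z_i(1)}(\bM^i_1)\le C\hat\lambda_i$. Hence Proposition \ref{prop:blowup} applies to it from time $1$ onwards, with normalisation $\hat\lambda_i$.

We compute the limit $(w^0,w^1)$. By \eqref{eq:J}, $w^0=\kappa J$. The similarity taking $(M^i_{s'},Z_i(s'))$ to $(\widetilde M^i_s,\widetilde Z_i(s))$ converges to translation by $-e^{s/2}v$. So \eqref{eq:J}, and the fact noted at the start of Section \ref{sec:expansion}, give
\[
\lambda_i^{-1}\big(U[\widetilde M^i_s]-U[\widetilde Z_i(s)]\big)\to J(x,y+e^{s/2}v).
\]
The speed of $Z_i$ tends to zero locally, so replacing $s'$ by $s$ changes $U[Z_i]$ by only $o(|t_i|)$. The remaining translation and dilation give
\[
\hat\lambda_i^{-1}\big(U[\widetilde Z_i(s)]-U[Z_i(s)]\big)\to-e^{s/2}\xi^\perp-\tfrac12te^sp^\perp .
\]
Since $J$ is a polynomial in $y$, we arrive at the finite sum
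\begin{equation}\label{eq:diff}
w^1-w^0=e^{s/2}\big(\kappa\,\pr_vJ-\xi^\perp\big)+\frac{e^s}{2}\big(\kappa\,\pr_v^2J-tp^\perp\big)+\kappa\sum_{l\ge3}\frac{e^{ls/2}}{l!}\pr_v^lJ .
\end{equation}

Choose $\gamma\in(0,\frac12)$ with $\pm\gamma$ not eigenvalues. For each integer $j\ge2$, Proposition \ref{prop:trap}(a) applies to $\bM^i$ at time $j$ once $i$ is large. By Proposition \ref{prop:blowup}(c), it follows that $\|\bw(j+1)\|_*\le e^\gamma\|\bw(j)\|_*$. Therefore $\|w^1(j)-w^0(j)\|\le Ce^{\gamma j}$, and every coefficient in \eqref{eq:diff} must vanish.

If $\kappa=0$, this gives $\xi^\perp\equiv0$ and $tp^\perp\equiv0$. Then $\xi=0$ and $t=0$, contradicting the normalisation. So $\kappa>0$ and $\pr_vJ=(\xi/\kappa)^\perp$, that is, $v\in V_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Rotate so that $\Gamma=\Sigma\times\R^k$. The $k$ given points remain marked for every subsequence, and they cannot all lie in a proper subspace of $\R^k$. So case (ii) of Theorem \ref{thm:dichotomy} is excluded.
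\end{proof}

\subsection{The exceptional set}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Let $P_r(X)$ denote a parabolic ball. By a \emph{slab} in $P_r(X)$ we mean the part of it within distance $\epsilon r$ of $X+V\times\{0\}$, where $V\subset\R^N$ is a $(k-1)$-dimensional subspace. Any subset of a slab can be covered by $C\epsilon^{1-k}$ balls of radius $4\epsilon r$ centred in that subset.

(a) By Lusin's theorem, $\nu$-almost every point lies in one of countably many compact sets $\mathcal K$ with two properties. The function $\Theta$ is continuous on $\mathcal K$, and $\nu(P_r(Y))\le C_{\mathcal K}r^\alpha$ for $Y\in\mathcal K$ and $r\le1/C_{\mathcal K}$. The measure $\nu$ is asymptotically doubling almost everywhere, so the Lebesgue density theorem holds for it \cite[2.8.17, 2.9.11]{Fed}. Thus almost every $X\in\mathcal K$ satisfies $\nu(\mathcal K\cap P_r(X))\ge c_Xr^\alpha$ for small $r$, with $c_X>0$.

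Suppose that case (ii) held at such an $X$, and put $r_i=e^{-\tau_i/2}$. All limit points of the rescalings of $\mathcal K$ are marked. So for any $\epsilon>0$, the set $\mathcal K\cap P_{r_i}(X)$ lies in a slab for large $i$. This gives $c_X\le CC_{\mathcal K}\epsilon^{\alpha-k+1}$, which is false for small $\epsilon$.

(b) Fix $\epsilon\in(0,\frac14)$ and $X\in E$. We claim that there is $\eta=\eta(X)>0$ such that, for all $r\le\eta$, the set
\[
\{Y\in P_r(X):\Theta(Y)\ge\Theta(X)-\eta\}
\]
lies in a slab. If not, the claim fails for some $r_i\le\eta_i\to0$. Pass to a subsequence along which the scales $r_i$ produce a tangent flow. If it is a generalised $k$-cylinder, then case (ii) holds, and we let $V$ contain $V_J$. Otherwise we let $V$ contain the directions in which it splits, and use Lemma \ref{lem:spine}. In both cases all marked points lie in $V\times\{0\}$. But the points violating the claim subconverge to a marked point at distance at least $\epsilon$ from $V\times\{0\}$. This proves the claim.

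Now decompose $E$ into the countably many sets
\[
E_{j,l}=\{X\in E:\ \eta(X)\ge1/j,\ \ l/j\le\Theta(X)<(l+1)/j\}.
\]
For $X\in E_{j,l}$ and $r\le1/j$, the set $E_{j,l}\cap P_r(X)$ lies in a slab. Given $\alpha>k-1$, choose $\epsilon$ at the outset so that $C\epsilon^{1-k}(4\epsilon)^\alpha\le\frac12$. Iterating the covering then shows that $\mathcal H^\alpha(E_{j,l})=0$.

If $k=1$, the slab is a ball of radius $\epsilon r$ about $X$. As this holds for every $r\le1/j$, each point of $E_{j,l}$ is isolated in $E_{j,l}$. So $E$ is countable.
\end{proof}

\subsection{Lagrangian flows}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
We exclude case (ii). Suppose that \eqref{eq:J} holds, and let $\mathbb J$ be the complex structure. Fix $v\in\R^k$ and put $v_i=(B_iv,v)$. This vector is tangent to $Z_i(1)$. By \eqref{eq:J}, its normal part along $M^i_1$ therefore satisfies $\lambda_i^{-1}v_i^\perp\to-\pr_vJ$ locally smoothly.

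On a Lagrangian submanifold, $\mathbb Jv_i^\perp$ is the gradient of the function $\langle\mathbb Jv_i,p\rangle$. Locally uniform limits of exact $1$-forms are exact, so $\pr_vJ=\mathbb J\nabla f$ for some function $f$ on the Lagrangian shrinker $\Gamma$.

The Gauss equation, the Bochner formula and the symmetry of the cubic form $\langle A,\mathbb J\,\cdot\rangle$ give the standard identity
\[
L(\mathbb J\nabla f)=\mathbb J\nabla(\cL f+f).
\]
Since $L\pr_vJ=\frac12\pr_vJ$, we may add a constant to $f$ so that $\cL f+\frac12f=0$. We have $\nabla f\in W^{1,2}$, hence $|p||\nabla f|\in L^2$, and so $f=-2\cL f\in L^2$.

By separation of variables and the hypothesis on $\Sigma$, it follows that $f=\langle\beta,p\rangle$ for a constant vector $\beta$. Then $\pr_vJ=(\mathbb J\beta)^\perp$, so $v\in V_J$. As $v$ was arbitrary, $V_J=\R^k$, a contradiction.

Finally, on $(\mathbb S^1_{\sqrt2})^n$ we have $\cL=\Delta$, and the Fourier mode $q\in\mathbb Z^n$ has eigenvalue $-|q|^2/2$. The modes with $|q|=1$ span the coordinate functions.
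\end{proof}

\appendix

\section{Invariance of the comparison class}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:flows}]
We work with the unrescaled flow for $t=-e^{-s}\in[-1,-e^{-1}]$. Write it as the graph of $\hat u=\sqrt{-t}\,u(s)$ over $\Sigma_t=\sqrt{-t}\,\Sigma$, and parametrise $\Sigma_t$ by normal motion. Then
\[
\nabla_t\hat u=g^{ab}\nabla_a\nabla_b\hat u+\mathcal B(\cdot,\hat u,\nabla\hat u),\qquad\mathcal B(\cdot,0,0)=0,
\]
where $g^{ab}$ is the inverse metric of the graph. Let $\hat\varrho=(|x|^2-t)^{1/2}=\sqrt{-t}\,\varrho$. After parabolic rescaling by $\hat\varrho^{-1}$ about any point, the coefficients have uniformly bounded derivatives of all orders.

By standard parabolic theory, the solution exists for a short time with each $\hat\varrho^{j-1}|\nabla^j\hat u|$ bounded, and it continues as long as $W\le b_0^2$. Put
\[
W_l=\sum_{j\le l}\hat\varrho^{2j-2}|\nabla^j\hat u|^2 .
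\]
By scale invariance, $W_\ell=W(u(s))$.

Work at a point rescaled so that $\hat\varrho=1$, and assume that $W_\ell\le b_0^2$. Differentiating the equation $j\le\ell$ times gives
\[
|(\nabla_t-g^{ab}\nabla_a\nabla_b)\nabla^j\hat u|\le C\sum_{j'\le j+1}|\nabla^{j'}\hat u| ,
\]
and therefore
\[
(\pr_t-g^{ab}\nabla_a\nabla_b)|\nabla^j\hat u|^2\le-c|\nabla^{j+1}\hat u|^2+C\sum_{j'\le j}|\nabla^{j'}\hat u|^2 .
\]
The negative term absorbs the cross terms that arise from differentiating the weights. Undoing the rescaling, for $l\le\ell$ we obtain
\[
\mathcal TW_l\le0,\qquad\mathcal T:=\pr_t-g^{ab}\nabla_a\nabla_b-C_0\hat\varrho^{-2}.
\]

We have $\hat\varrho\ge e^{-1/2}$, and $|\pr_t\hat\varrho^{\,q}|+|\nabla^2\hat\varrho^{\,q}|\le C_q\hat\varrho^{\,q-2}$ for each $q\in\R$. Let $K(t)=e^{C_1(t+1)}-1$. If $C_1$ is large, then both
\[
2-\hat\varrho^{-1}+K\hat\varrho^{-2}\qquad\text{and}\qquad(1+K)\hat\varrho^2
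\]
are positive supersolutions of $\mathcal T$. Since $W_\ell$ is bounded, the maximum principle gives
\begin{equation}\label{eq:barrier}
W_\ell\le b^2\big(2-\hat\varrho^{-1}+K\hat\varrho^{-2}\big)\le C_2b^2 .
\end{equation}
Choosing $b$ with $C_2b^2<b_0^2$ proves the first assertion.

Now let $u_i\in\cN$ tend to $0$ locally uniformly. By interpolation, $W_{\ell-1}\to0$ locally at the initial time. Since it is also bounded, for any $\epsilon>0$ we have $W_{\ell-1}\le\epsilon\hat\varrho^2$ initially, once $i$ is large. The second supersolution gives $W_{\ell-1}\le C\epsilon\hat\varrho^2$ at later times. Interior estimates then show that $u_i(s)\to0$ locally smoothly for $s>0$.

At $s=1$ we have $\hat\varrho=e^{-1/2}\varrho$, so \eqref{eq:barrier} reads
\[
W(u_i(1))\le b^2\big(2-e^{1/2}\varrho^{-1}+C\varrho^{-2}\big).
\]
The right side is at most $b^2(2-\varrho^{-1})$ outside a fixed compact set. On that compact set $W(u_i(1))\to0$. Hence $u_i(1)\in\cN$ for large $i$.
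\end{proof}

\end{document}
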